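\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\barF}{\overline{\mathbb F}}
\newcommand{\bG}{\mathbf G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
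\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fZ}{\mathfrak Z}

\begin{document}

\title{Short proofs of two theorems on the weights of\\ finite special linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\SL_n(\epsilon q)$ and let $\ell$ be a prime not dividing $|Z(X)|$.
Feng proved the blockwise Alperin weight conjecture for $X$, and the inductive blockwise Alperin weight condition for its unipotent $\ell$-blocks.
We give short proofs of both theorems.
The only result we quote about the weights of $\GL_n(\epsilon q)$ is their number in each block.
We need neither the list of its radical subgroups nor a classification of the blocks of $X$.
\end{abstract}

\section{Introduction}

Fix a prime power $q=p^f$, a sign $\epsilon=\pm1$ and a prime $\ell$, and write $\SL_n(-q)$ for $\SU_n(q)$.
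A \emph{weight} of a finite group $H$ is a pair $(R,\varphi)$ consisting of an $\ell$-subgroup $R$ and an irreducible character $\varphi$ of $N_H(R)/R$ of $\ell$-defect zero.
It belongs to the $\ell$-block $\bl(\varphi)^H$, where $\varphi$ is inflated to $N_H(R)$.
Let $\cW(B)$ be the set of conjugacy classes of weights belonging to a block $B$.

\begin{conj}[Alperin \cite{Al87}]\label{conj}
Every $\ell$-block $B$ of a finite group satisfies $|\IBr(B)|=|\cW(B)|$.
\end{conj}

For $\GL_n(\epsilon q)$ and $\ell\ne p$ this is a theorem of Alperin and Fong \cite{AF90} and An \cite{An92,An93,An94}.
Feng deduced the following from their description of the weights.

\begin{thm}[{\cite[Thm.~1.2]{Fe19}}]\label{thm:awc}
Conjecture \ref{conj} holds for $X=\SL_n(\epsilon q)$ whenever $\ell\nmid|Z(X)|$.
\end{thm}

Building on work of Navarro and Tiep \cite{NT11}, Sp\"ath \cite{Sp13} reduced the conjecture to the \emph{inductive blockwise Alperin weight (iBAW) condition} on simple groups, recalled in Definition \ref{def:ibaw}.
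The main theorem of \cite{Fe19} concerns this condition.

\begin{thm}[{\cite[Thm.~1.3]{Fe19}}]\label{thm:ibaw}
Let $X=\SL_n(\epsilon q)$ be quasi-simple, with $\ell\nmid|Z(X)|$.
Every unipotent $\ell$-block of $X$ satisfies the (iBAW) condition.
\end{thm}

The proofs in \cite{Fe19} use a parametrization of the blocks of $X$, the branching rules for Brauer characters from $G=\GL_n(\epsilon q)$ to $X$, and unitriangularity of decomposition matrices.
They also use the list of radical subgroups of $G$, with matrices for the action of automorphisms taken from Li and Zhang \cite{LZ18}.
Feng, C.~Li and Zhang \cite{FLZa,FLZb} later removed the hypothesis on $\ell$ by classifying the weights of $X$ and applying a criterion of Brough and Sp\"ath \cite{BS22}.
Feng, Z.~Li and Zhang \cite{FLZc} then treated all blocks by reduction to the unipotent ones.
These stronger results rest on the same list, and we do not recover them.
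A recent preprint \cite{OAI26} announces Conjecture \ref{conj} for all finite groups.
That numerical statement contains Theorem \ref{thm:awc} but does not assert the (iBAW) condition, and we do not use it.

Here we derive Theorems \ref{thm:awc} and \ref{thm:ibaw} from the classical block theory of $G$ and the bare equality $|\IBr(B)|=|\cW(B)|$ for its blocks.
The parametrization of the blocks of $X$ is not needed and is not reproved.
The computations with radical subgroups are replaced by two observations.
\begin{itemize}
\item Invariance of unipotent weights under automorphisms follows by induction on $n$. The induction ends at groups of symplectic type, where it becomes a question about an abstract automorphism (Proposition \ref{prop:inv}).
\item Field and graph automorphisms normalizing an $\ell$-subgroup of $G$ act on its natural character by Galois conjugation. For odd $\ell$ the Galois group is cyclic, and this makes weight characters extend (Proposition \ref{prop:ext}).
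\end{itemize}
The plan of descending from $G$ to $X$ is Feng's.
Lemma \ref{lem:rad}, the labels in \S\ref{ss:labels} and the appeal to P.~Hall's theorem adapt the method of \cite{AF90}.
Lemma \ref{lem:descent} is an easy case of the Clifford theory of weights in \cite{BS22}.
Lemma \ref{lem:blocks} is a variant of arguments of Dade \cite{Da73} and of Koshitani and Sp\"ath \cite{KS15}.
We prove all of these in the form needed.

Section \ref{s:prelim} contains the general lemmas.
Section \ref{s:blocks} states the results quoted about $G$ and deals with Brauer characters.
Section \ref{s:weights} studies weights and ends with the proof of Theorem \ref{thm:awc}.
Section \ref{s:ext} treats extendibility, and Section \ref{s:proof} completes the proof of Theorem \ref{thm:ibaw}.
For $\ell=p$ the two theorems are contained in \cite{Ca88} and \cite[Thm.~C]{Sp13}, as noted in \cite{Fe19}, so \emph{we assume $\ell\ne p$ throughout}.

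\section{Notation and preliminaries}\label{s:prelim}

Blocks, Brauer characters and weights refer to $\ell$, and $\Bbbk$ is an algebraically closed field of characteristic $\ell$.
We write $\chi_J$ for the restriction of $\chi$ to a subgroup $J$, $\chi^\circ$ for its restriction to $\ell$-regular elements, and $\Br_Q$ for the Brauer homomorphism.
A linear character $\lambda$ of $\ell'$-order acts on characters, on blocks, and on weights by $(R,\varphi)\mapsto(R,\lambda\varphi)$.
These actions are compatible.

\subsection{Clifford theory}

Let $N\unlhd H$ and let $\theta$ be an $H$-invariant irreducible ordinary or Brauer character of $N$.
Besides Gallagher's theorem, we use two standard facts (see \cite[Chap.~8]{Na98}).
\begin{itemize}
\item[(C1)] If $H/N$ is cyclic, then $\theta$ extends to $H$. For $N\le J\le H$, every irreducible character of $J$ over $\theta$ is the restriction of such an extension, and so is $H$-invariant.
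\item[(C2)] If $\theta$ is a Brauer character and $H/N$ has cyclic Sylow $r$-subgroups for all primes $r\ne\ell$, then $\theta$ extends to $H$.
\end{itemize}

In the next lemma, the class of a weight $(R,\psi)$ of $X$ lies \emph{under} the class of a weight $(R,\varphi)$ of $H$ if $\psi$ is a constituent of $\varphi_{N_X(R)}$.

\begin{lem}\label{lem:descent}
Let $X\unlhd H$ with $H/X$ a cyclic $\ell'$-group, let $\Lambda=\Irr(H/X)$, and let $\Omega$ stand for $\IBr$ or for $\cW$.
The elements of $\Omega(X)$ under a given $x\in\Omega(H)$ form an $H$-orbit of length $|\Lambda_x|$, and their blocks are covered by the block of $x$.
This gives a bijection $\Omega(H)/\Lambda\to\Omega(X)/H$.
If $\Lambda_x=1$, then the character in $x$ restricts irreducibly, and $H=XN_H(R)$ when $x$ is the class of a weight $(R,\varphi)$.
\end{lem}

\begin{proof}
For Brauer characters this is Clifford theory for a cyclic quotient.
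For weights, every $\ell$-subgroup $R$ of $H$ lies in $X$, and we apply the same theory to $N_X(R)\unlhd N_H(R)$.
The index is prime to $\ell$, so defect zero is preserved in both directions.
The $H$-class of $R$ splits into $|H:XN_H(R)|$ classes under $X$.
This number is the order of the kernel of the surjection $\Lambda\to\Irr(N_H(R)/N_X(R))$, which gives the orbit length and the last assertion.
Finally let $c$ be the sum of the $H$-conjugates of the block idempotent of $(R,\psi)$.
Then $\Br_R(c)$ acts as the identity on all $N_H(R)$-conjugates of $\psi^\circ$, hence on $\varphi^\circ$.
So the block of $(R,\varphi)$ is a summand of $c$.
\end{proof}

\subsection{Blocks}

\begin{lem}\label{lem:blocks}
Let $S\le H$ be normal subgroups of a finite group $A$, with $H/S$ an $\ell'$-group and $A/H$ abelian.
Let $Q\le S$ be an $\ell$-subgroup with $H=SN_H(Q)$.
Suppose that $\phi\in\IBr(A)$ and $\psi\in\IBr(N_A(Q))$ restrict irreducibly to $S$ and $N_S(Q)$, and that $\bl(\psi_{N_H(Q)})^H=\bl(\phi_H)$.
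Then there is a linear $\nu\in\IBr(A/H)$ such that
\[
\bl(\psi_{N_J(Q)})^J=\bl((\nu\phi)_J)\qquad\text{for all }S\le J\le A.
\]
\end{lem}

\begin{proof}
Let $\cC$ be the centralizer of $S$ in $\Bbbk A$, with its grading $\cC=\bigoplus_{x\in A/H}\cC_x$.
By Schur's lemma, $c\in\cC$ acts on the module of $\phi$ as a scalar $\omega(c)$, and $\Br_Q(c)$ acts on the module of $\psi$ as a scalar $\omega'(c)$.
The algebra homomorphisms $\omega$ and $\omega'$ restrict on $Z(\Bbbk J)\subseteq\cC$ to the central characters of $\bl(\phi_J)$ and $\bl(\psi_{N_J(Q)})^J$.
Both are $H$-invariant and they agree on $Z(\Bbbk H)$.
Averaging over $H/S$ shows that they agree on $\cC_1$.

Put $m=|A:H|$. For $c,c'\in\cC_x$ we have $c^m,c^{m-1}c'\in\cC_1$, so
\[
\omega(c)^m=\omega'(c)^m,\qquad \omega(c)^{m-1}\omega(c')=\omega'(c)^{m-1}\omega'(c').
\]
Hence either both maps vanish on $\cC_x$, or $\omega'=\nu(x)\omega\neq0$ on $\cC_x$ for a unique $\nu(x)\in\Bbbk^\times$.
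The elements $x$ of the second kind form a subgroup, on which $\nu$ is a homomorphism.
Extend $\nu$ to the abelian group $A/H$.
Replacing $\phi$ by $\nu\phi$ replaces $\omega$ by $\omega'$.
\end{proof}

\subsection{The inductive condition}

\begin{defn}[{\cite[Def.~3.2]{KS16}}]\label{def:ibaw}
Let $\hat X$ be the universal $\ell'$-covering group of a non-abelian simple group.
A block $b$ of $\hat X$ satisfies the \emph{(iBAW) condition} if there is an $\Aut(\hat X)_b$-equivariant bijection $\IBr(b)\to\cW(b)$ with the following property.
Let $\phi$ correspond to the class of $(Q,\psi)$, and let $\bar X$ and $\bar Q$ be the images of $\hat X$ and $Q$ modulo $Z(\hat X)\cap\ker\phi$.
Then there is a finite group $A\unrhd\bar X$ such that
\begin{enumerate}
\item[(1)] $A/C_A(\bar X)\cong\Aut(\hat X)_\phi$, and $C_A(\bar X)=Z(A)$ is an $\ell'$-group;
\item[(2)] $\phi$ and $\psi^\circ$ have extensions $\tilde\phi\in\IBr(A)$ and $\tilde\psi\in\IBr(N_A(\bar Q))$;
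\item[(3)] $\bl(\tilde\psi_{N_J(\bar Q)})^J=\bl(\tilde\phi_J)$ for all $\bar X\le J\le A$.
\end{enumerate}
\end{defn}

In \cite{KS16,Fe19} the bijection is written out separately for each $Q$.
A block of a central quotient of $\hat X$ is regarded as a block of $\hat X$ by inflation, which changes neither its Brauer characters nor its weights.

\subsection{Notation for $\GL_n(\epsilon q)$}

Let $\bG_n=\GL_n(\barF_p)$.
Let $F_p$ raise matrix entries to the $p$-th power, let $\gamma$ be the inverse transpose, and put $F=F_p^f\gamma^{(1-\epsilon)/2}$.
Then $G=G_n=\bG_n^F=\GL_n(\epsilon q)$ acts on $V=\F_q^n$ if $\epsilon=1$, and on the standard Hermitian space $V=\F_{q^2}^n$ if $\epsilon=-1$.
In the second case all decompositions of $V$ are understood to be orthogonal.

The group $D=\langle F_p,\gamma\rangle/\langle F\rangle$ is $C_f\times C_2$ if $\epsilon=1$ and $C_{2f}$ if $\epsilon=-1$.
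It acts on all the groups $G_n$, compatibly with block diagonal embeddings, and fixes permutation matrices.
For $\delta=F_p^i\gamma^j$ put $u(\delta)=(-1)^jp^i$.
The eigenvalues of $\delta(x)$ are the $u(\delta)$-th powers of those of $x$.

For a character $\chi$ of an $\ell$-group and an integer $u$ prime to $\ell$, let $\chi^{(u)}$ be the Galois conjugate $x\mapsto\chi(x^u)$.
For an $\ell$-subgroup $R\le G$, let $\chi_R$ be the Brauer character of $R$ on $\barF_p^n$.
It is an ordinary character, because $\ell\ne p$.

\begin{lem}\label{lem:lang}
Let $R$ be a finite $\ell$-group.
Taking Brauer characters is a bijection from the $G$-classes of homomorphisms $R\to G$ to the characters $\chi$ of $R$ of degree $n$ with $\chi^{(\epsilon q)}=\chi$.
\end{lem}

\begin{proof}
The homomorphisms $R\to\bG_n$ with character $\chi$ form one $\bG_n$-orbit, which is $F$-stable exactly when $\chi^{(\epsilon q)}=\chi$.
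The stabilizers are products of general linear groups, hence connected.
Apply the Lang--Steinberg theorem.
\end{proof}

\section{The blocks and Brauer characters of $\GL_n(\epsilon q)$}\label{s:blocks}

Let $\cF$ be the set of orbits of $\xi\mapsto\xi^{\epsilon q}$ on $\barF_p^\times$.
For $\Gamma\in\cF$ put $d_\Gamma=|\Gamma|$, and let $e_\Gamma$ be the order of $(\epsilon q)^{d_\Gamma}$ modulo $\ell$.
For semisimple $s\in G$, let $m_\Gamma(s)$ be the multiplicity of any element of $\Gamma$ as an eigenvalue of $s$.
The irreducible characters $\chi_{s,\mu}$ of $G$ are labelled by a semisimple class $s$ and partitions $\mu_\Gamma$ of the numbers $m_\Gamma(s)$.
The unipotent characters are those with $s=1$.

Put $\fZ=\{z\in\barF_p^\times\mid z^{q-\epsilon}=1\}$.
To $z\in\fZ$ corresponds a character of $\fZ$ of the same order, whose composite with the determinant on any $G_n$ is written $\hat z$.
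We have $\hat z\chi_{s,\mu}=\chi_{zs,z\mu}$, where $(z\mu)_{z\Gamma}=\mu_\Gamma$.
For $\delta\in D$ the character $\chi_{s,\mu}\circ\delta$ has semisimple label $\delta(s)$, and unipotent characters are $D$-invariant.
See \cite[\S1]{FS82} and \cite[\S8]{CS17}.

The next theorem collects the other results that we quote about $G$.
Parts (i)--(iii) are due to Fong and Srinivasan \cite{FS82} and Brou\'e \cite[\S3]{Br86}, with \cite[Thm.~5.1]{GH91} for the basic set.
Part (iv) is from \cite{AF90,An92,An93,An94}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(i)] The blocks $B(s,\kappa)$ of $G$ are labelled by a semisimple $\ell'$-class $s$ and, for each $\Gamma$, the $e_\Gamma$-core $\kappa_\Gamma$ of a partition of $m_\Gamma(s)$.
The $\chi_{s,\mu}^\circ$ such that each $\mu_\Gamma$ has $e_\Gamma$-core $\kappa_\Gamma$ form a basis of $\mathbb Z\IBr(B(s,\kappa))$.
\item[(ii)] The defect groups of $B(s,\kappa)$ are isomorphic to the Sylow $\ell$-subgroups of the group $\prod_\Gamma\GL_{m_\Gamma(s)-|\kappa_\Gamma|}((\epsilon q)^{d_\Gamma})$.
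\item[(iii)] Let $U\le G$ be an abelian $\ell$-subgroup.
Write $C_G(U)=G_{n_0}\times\prod_{j\ge1}\GL_{m_j}((\epsilon q)^{k_j})$, where $G_{n_0}$ acts on the fixed space of $U$ and $\ell\mid(\epsilon q)^{k_j}-1$.
The block $B(s_0,\kappa)\otimes\bigotimes_jB(s_j,\emptyset)$ of $C_G(U)$ induces to $B(s,\kappa)$, where $s=(s_0,s_1,\dots)$.
\item[(iv)] Every block $B$ of $G$ satisfies $|\IBr(B)|=|\cW(B)|$.
\end{enumerate}
\end{thm}

The unipotent blocks of $G$ are the blocks $B(1,\kappa)$.
For ordinary characters the next statement is well known; see \cite{Ma08}.

\begin{prop}\label{prop:brauer}
The unipotent characters of $G$, and the irreducible Brauer characters in its unipotent blocks, extend to $G\rtimes D$.
\end{prop}

\begin{proof}
They are all $D$-invariant, by Theorem \ref{thm:known}(i).
By (C1) we may assume $\epsilon=1$.
Put $D_0=\langle F_p\rangle\le D$ and let $B_0$ be the upper triangular subgroup of $G$.
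The unipotent characters are the constituents of the permutation character on $G/B_0$.
By the Bruhat decomposition, $G$ and $GD_0$ have the same orbits on $G/B_0\times G/B_0$, and so the same centralizer algebra.
Hence the permutation character $\pi$ of $GD_0$ contains exactly one extension of each unipotent character.
Now $\gamma$ maps $B_0D_0$ to its conjugate by a permutation matrix.
So $\gamma$ fixes $\pi$ and each of these extensions, which therefore extend to $GD$.

Let $\phi$ be an irreducible Brauer character in a unipotent block.
By (C1) and $|D:D_0|=2$, an irreducible Brauer character of $GD$ over $\phi$ restricts to $\phi$ or to $2\phi$.
By Theorem \ref{thm:known}(i) and the first paragraph, $\phi$ is an integral combination of restrictions of Brauer characters of $GD$.
So the first case must occur.
\end{proof}

\section{Weights}\label{s:weights}

\subsection{Radical subgroups}

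Let $R\le G$ be an $\ell$-subgroup.
Sum the primitive central idempotents of $\barF_pR$ over an orbit of $\omega\mapsto\omega^{(\epsilon q)}$ on $\Irr(R)$.
The result is a projection of $V$, which is self-adjoint if $\epsilon=-1$.
We call the non-zero images of these projections the \emph{components} of $R$.
They form a decomposition of $V$ permuted by $N_G(R)$.
We call $R$ \emph{homogeneous} if it has only one component.
In that case all constituents of $\chi_R$ are faithful, so $Z(R)$ is cyclic.

The subgroup $R$ in a weight is \emph{radical}, that is, $R=\cO_\ell(N_G(R))$.

\begin{lem}\label{lem:rad}
Let $R$ be a radical $\ell$-subgroup of $G$.
\begin{enumerate}
\item[(i)] $R$ is the direct product of the groups it induces on its components.
\item[(ii)] Suppose that $R$ is homogeneous and has a non-cyclic characteristic abelian subgroup.
Then up to conjugacy $R=P\wr T$, where $P\le G_m$, $T\le\fS_t$, $n=mt$ and $t>1$.
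The map $(g,\pi)\mapsto\diag(g,\dots,g)\pi$ induces an isomorphism
\[
N_{G_m}(P)/P\times N_{\fS_t}(T)/T\cong N_G(R)/R.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=V_1\oplus\dots\oplus V_t$ be any decomposition permuted by $N=N_G(R)$.
Let $P_i$ be the group induced on $V_i$ by its stabilizer in $R$.
Then $N$ normalizes the $\ell$-group $Y=P_1\times\dots\times P_t$.
So $N_{YR}(R)\le\cO_\ell(N)=R$, which forces $Y\le R$.
Taking the components of $R$ gives (i).

For (ii) take the components of the given abelian subgroup.
There are at least two, and $R$ permutes them transitively by Clifford's theorem.
Identify each $V_i$ with $V_1$ by means of an element of $R$, and put $P=P_1$.
Then $P^t\le R\le P\wr\fS_t$, so $R=P\wr T$ with $T$ transitive.
Also $N\le G_m\wr\fS_t$.
By transitivity, $(g_1,\dots,g_t)\pi$ normalizes $R$ exactly when $\pi$ normalizes $T$ and the $g_i$ lie in a single coset of $P$ in $N_{G_m}(P)$.
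\end{proof}

\subsection{Labels}\label{ss:labels}

Let $\cH$ be the set of classes of weights $(P,\psi)$ of all the groups $G_m$ for which $P$ is homogeneous and non-trivial.
For $h\in\cH$ let $(P_h,\psi_h)$ be a representative, in $G_{n_h}$ say, and let $N_h$ be the normalizer of $P_h$ there.

Take a defect zero character $\chi_0$ of $G_{n_0}$ and a function $K$ from $\cH$ to the set of $\ell$-cores, such that $n_0+\sum_hn_ht_h=n$ for $t_h=|K(h)|$.
Put $R=1\times\prod_hP_h^{t_h}\le G$.
Let $\varphi$ be induced to $N_G(R)$ from the character
\[
\chi_0\times\prod_h\bigl(\psi_h^{\otimes t_h}\cdot[K(h)]\bigr)\qquad\text{of}\qquad G_{n_0}\times\prod_hN_h\wr\fS_{t_h}.
\]
Here $\fS_{t_h}$ permutes the tensor factors, and $[K(h)]$ is its irreducible character labelled by $K(h)$.
The components of $R$ are the spaces on which its factors act.
So $N_G(R)$ is the direct product of $G_{n_0}$ and of wreath products of groups $N_h$ with symmetric groups.
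By Lemma \ref{lem:rad}(i) and the description of the characters of wreath products and their degrees, $(\chi_0,K)\mapsto(R,\varphi)$ is a bijection onto $\cW(G)$.
It does not depend on the representatives chosen.
We call $(\chi_0,K)$ the \emph{label} of the weight.

Two rules can be read off from the construction.
\begin{itemize}
\item[(L1)] An element $\delta\in D$ sends $(\chi_0,K)$ to $(\delta\chi_0,K\circ\delta^{-1})$.
\item[(L2)] For $z\in\cO_{\ell'}(\fZ)$, the character $\hat z$ sends $(\chi_0,K)$ to $(\hat z\chi_0,K')$.
Here $K'(\hat zh)$ is $K(h)$ or its transpose, according as $\hat z$ takes the value $1$ or $-1$ on matrices of determinant $(-1)^{n_h}$.
\end{itemize}

\subsection{The block of a weight}\label{ss:block}

Let $(P,\psi)$ be a weight of $G$ whose class $h$ lies in $\cH$.
Suppose that $\chi_P$ has $k$ distinct constituents, each of degree $w$ and multiplicity $m$.
Thus $w$ is a power of $\ell$.
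Put $H_j=\bG_j^{F^k}=\GL_j((\epsilon q)^k)$.

The $k$ isotypic subspaces of $\barF_p^n$ define a Levi subgroup $\mathbf M$ whose factors are permuted cyclically by $F$.
So we may identify $M=\mathbf M^F$ with $H_{wm}$ in such a way that
\[
N_G(P)\le N_G(\mathbf M)=M\rtimes\langle\tau\rangle,
\]
where $\tau$ has order $k$ and acts as $F$.
By Lemma \ref{lem:lang} we may assume $P=P_1\otimes1$ with $P_1\le H_w$ absolutely irreducible.
Then $C=C_G(P)=1\otimes H_m$.
Since $P$ is radical, $Z=\cO_\ell(Z(M))$ equals $Z(P)$, and so $\ell\mid(\epsilon q)^k-1$.

We note that $C_G(Z)=M$.
Indeed, let $j$ be the order of $\epsilon q$ modulo $|Z|$.
Then $j\mid k$, and $k/j$ is a power of $\ell$ because $k$ divides the order of $\epsilon q$ modulo $|P|$.
But $k/j$ is congruent modulo $\ell$ to $((\epsilon q)^k-1)/((\epsilon q)^j-1)$, which is prime to $\ell$.
So $j=k$, and $Z$ separates the isotypic subspaces.

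\begin{lem}\label{lem:type}
\begin{enumerate}
\item[(i)] The weight $(P,\psi)$ belongs to a block $B(s_h,\emptyset)$ such that all eigenvalues of $s_h$ lie in one $\Gamma\in\cF$, called the \emph{type} of $h$.
\item[(ii)] Put $d=d_\Gamma$ and let $\theta\in\Irr(C)$ lie under $\psi$.
Then $m=d/\gcd(d,k)$.
The $\langle\tau\rangle$-orbit of $\theta$ is determined by $P$ and $\Gamma$, and the stabilizer of $\theta$ in $\langle\tau\rangle$ is $\langle\tau^d\rangle$.
If $\Gamma=\{1\}$, then $\theta=1$.
\item[(iii)] The weight with label $(\chi_{s_0,\kappa},K)$ belongs to $B(s,\kappa)$, where $s$ is the block diagonal sum of $s_0$ and of $|K(h)|$ copies of $s_h$ for each $h\in\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
As $C/Z\cong CP/P$ is normal in $N_G(P)/P$, the character $\theta$ has defect zero for $C/Z$.
So its block idempotent $b\in\Bbbk C$ has defect group $Z$, and $\theta$ is the only irreducible character of $b$ trivial on $Z$.
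Raising coefficients to the $w$-th power is a ring automorphism of $\Bbbk C$ commuting with $\tau$.
Hence $b=\sum a_x^wx$ for a unique block $b_1=\sum a_xx$, which also has defect group $Z$.

Apply Theorem \ref{thm:known}(ii) to $C\cong H_m$, for which all cores are empty, and write $b_1=B(s_1,\emptyset)$.
Since $Z$ is cyclic, the eigenvalues of $s_1\in H_m$ form a single orbit of length $m$ under $\xi\mapsto\xi^{(\epsilon q)^k}$.
Let $\Gamma\in\cF$ contain it.
Then $\Gamma$ is the union of $\gcd(d,k)$ such orbits, permuted cyclically by $F$.
If $\Gamma=\{1\}$, then $b_1$ and $b$ are principal.
This proves (ii) for this $\Gamma$.

It remains to identify $\bl(\psi)^G=b^G$.
Let $T\le\fS_w$ be generated by a $w$-cycle, and put $P^*=(Z\wr T)\otimes1\le M$, with base group $U=Z^w$.
Since $C_G(Z)=M$, we have $C_G(U)=H_m^w$ and $C_G(P^*)=C$, the diagonal of $H_m^w$.
Thus $\Br_P=\Br_{P^*}=\Br_T\circ\Br_U$ on $Z(\Bbbk G)$.
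Also $\Br_T(b_1^{\otimes w})=\sum a_x^wx=b$.
Therefore $b^G=(b_1^{\otimes w})^G$, and Theorem \ref{thm:known}(iii) gives (i).
Making the same replacement in every factor of $1\times\prod_hP_h^{t_h}$ gives (iii).
\end{proof}

\subsection{The action of automorphisms}

Call a weight $(R,\varphi)$ of $G$ \emph{principal} if $C_G(R)\le\ker\varphi$.

\begin{prop}\label{prop:inv}
The group $D$ fixes the class of every principal weight $(R,\varphi)$ of $G$.
\end{prop}

\begin{proof}
Let $\delta\in D$ and argue by induction on $n$.
Suppose first that $R$ is not homogeneous.
Then the label has $\chi_0=1$, and each $h$ in the support of $K$ is principal with $n_h<n$.
So induction and (L1) apply.

Suppose next that $R=P\wr T$ is as in Lemma \ref{lem:rad}(ii).
Then $\varphi=\varphi_1\times\varphi_2$, where $(P,\varphi_1)$ is a principal weight of $G_m$.
By induction $g\delta$ fixes $(P,\varphi_1)$ for some $g\in G_m$.
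The element $\diag(g,\dots,g)\delta$ centralizes $\fS_t$, and so fixes $(R,\varphi)$.

In the remaining case $R$ is homogeneous and all its characteristic abelian subgroups are cyclic.
By P.~Hall's theorem \cite[III.13.10]{Hu67}, $R$ is a central product $EY$ with $E$ extraspecial or trivial and $Z(E)\le Y$.
If $\ell$ is odd, then $Y$ is cyclic and $E$ has exponent dividing $\ell$.
If $\ell=2$, then $Y$ is cyclic, dihedral, semidihedral or generalized quaternion.
Let $y$ generate $Y$ if $Y$ is cyclic, and a cyclic subgroup of index $2$ in $Y$ otherwise.
The faithful irreducible characters of $R$ vanish outside $\langle y\rangle$, hence so does $\chi_R$.

Put $u=u(\delta)$ and define $\alpha\in\Aut(R)$ with $\alpha(y)=y^u$ as follows.
For odd $\ell$, send each standard pair of generators $(x_i,x_i')$ of $E$ to $(x_i^u,x_i')$.
For $\ell=2$, fix $E$ pointwise, and fix one element of $Y\setminus\langle y\rangle$ if there is one.
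Then $\chi_R\circ\alpha=\chi_R^{(u)}$.
By Lemma \ref{lem:lang}, some element of $G\delta$ normalizes $R$ and induces $\alpha$.
Now $\varphi$ is a defect zero character of $O=N_G(R)/RC_G(R)\le\Out(R)$, and it suffices to show that $\alpha$ fixes it.

If $\ell=2$, then $\alpha$ is trivial on $R/\Phi(R)$, so its image lies in $\cO_2(\Out(R))$.
Hence $[\alpha,O]\le\cO_2(O)=1$.

If $\ell$ is odd, the kernel $\Sigma$ of $\Out(R)\to\Aut(Y)$ is $\Sp_{2a}(\ell)$, where $|R:Y|=\ell^{2a}$ \cite{Wi72}.
It fixes $\chi_R$, so $\Sigma\unlhd O$ by Lemma \ref{lem:lang}.
Thus $\varphi$ lies over the only defect zero character of $\Sigma$, the Steinberg character.
As $\Out(R)/\Sigma$ is cyclic, (C1) shows that $\varphi$ is $\Out(R)$-invariant.
\end{proof}

\begin{cor}\label{cor:unip}
Let a weight with label $(\chi_0,K)$ belong to a unipotent block of $G$.
Then $\chi_0$ is unipotent, each $h$ in the support of $K$ is principal, and $D$ fixes the class of the weight.
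\end{cor}

\begin{proof}
The first two assertions follow from Lemma \ref{lem:type}.
The third follows from them by Proposition \ref{prop:inv} and (L1).
\end{proof}

\subsection{The action of linear characters}

This subsection is not needed for Theorem \ref{thm:ibaw}.

\begin{prop}\label{prop:twist}
Let $h\in\cH$ have type $\Gamma$, and let $z\in\cO_{\ell'}(\fZ)$ satisfy $z\Gamma=\Gamma$.
Then $z^{d_\Gamma}=1$ and $\hat zh=h$.
\end{prop}

\begin{proof}
The first assertion holds because $\langle z\rangle$ acts freely on $\Gamma$.
For the second we may assume that the order of $\lambda=\hat z$ is a power of a prime $r$.
Keep the notation of \S\ref{ss:block} and put $N=N_G(P)$.
On $M$, the determinant of $G$ is a power of the determinant of $H_{wm}$.

Let $H'$ consist of the elements of $H_w$ whose determinant is an $\ell$-element.
As $w$ is a power of $\ell$, we have $H_w=H'\times\cO_{\ell'}(Z(H_w))$.
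Put $L=N\cap(H'\otimes1)$, so that $L\le\ker\lambda$ and $L\cap C=Z$.
Lemma \ref{lem:lang}, applied to $H_w$, gives $N\cap M=LC$.
So $\psi$ lies over a defect zero character $\eta\times\theta$ of $L/P\times C/Z$, and $(P_1,\eta)$ defines a principal weight of $H_w$.
By Proposition \ref{prop:inv}, some $\sigma\in(H'\otimes1)\tau$ normalizes $P$ and fixes $\eta$.
Then $N=LC\langle\sigma\rangle$ and $\sigma^k\in L$.
Writing $\sigma$ also for its image modulo $L$, we have
\[
N/L=\bar C\rtimes\langle\sigma\rangle,\qquad \bar C=C/Z,
\]
where $\sigma$ has order $k$ and acts as $\tau$.
By (C1), $\eta$ extends to a character $\tilde\eta$ of $N/C$.
Hence $\psi=\tilde\eta\psi_0$, where $\psi_0\in\Irr(N/L)$ is induced from an extension $\tilde\theta$ of $\theta$ to $\bar C\langle\sigma^d\rangle$.

The weight $(P,\lambda\psi)$ has type $z\Gamma=\Gamma$.
By Lemma \ref{lem:type}(ii), $\lambda\theta=\theta^g$ for some $g\in\langle\sigma\rangle$.
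So
\begin{equation}\label{eq:nu}
\lambda\tilde\theta=\nu\,\tilde\theta^g\qquad\text{for some }\nu\in\Irr(\langle\sigma^d\rangle).
\end{equation}
It suffices to show that $\nu=1$, since then $\lambda\psi_0=\psi_0$.

Suppose that $r\mid m$, and let $j$ be the order of $\lambda$.
Then $g^j$ fixes $\theta$, so it lies in $\langle\sigma^d\rangle$ and fixes $\tilde\theta$.
Iterating \eqref{eq:nu} therefore gives $\nu^j=1$.
But $|\langle\sigma^d\rangle|=k/\gcd(d,k)$ is prime to $m=d/\gcd(d,k)$, hence to $r$.
So $\nu=1$.

Suppose that $r\nmid m$.
Then $\bar C=\cO_r(Z(C))\times C'$, where $C'$ is the image of the elements of $H_m$ with determinant of $r'$-order.
So $\theta_{C'}$ is irreducible.
As $\lambda$ is trivial on $J=C'\langle\sigma^d\rangle$, the element $g$ fixes $\theta_{C'}$.
By (C1), applied to $C'\unlhd C'\langle\sigma^d,g\rangle$, it fixes $\tilde\theta_J$.
Now \eqref{eq:nu} restricts to $\tilde\theta_J=\nu\tilde\theta_J$, and $\nu=1$ by Gallagher's theorem.
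\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:awc}]
Put $\Lambda=\{\hat z\mid z\in\cO_{\ell'}(\fZ)\}$, and let $\hat z\in\Lambda$ fix the block $B=B(s,\kappa)$ of $G$.
We first show that $\hat z$ has equally many fixed points on $\IBr(B)$ and on $\cW(B)$.

The first number is the trace of $\hat z$ on $\mathbb Z\IBr(B)$, so it can be computed on the basis in Theorem \ref{thm:known}(i).
That basis is indexed by $\prod_\Gamma\cP_\Gamma$, where $\cP_\Gamma$ is the set of partitions of $m_\Gamma(s)$ with $e_\Gamma$-core $\kappa_\Gamma$.
By Lemma \ref{lem:type}(iii) and Theorem \ref{thm:known}(ii), all weights of $B$ have the same $\chi_0$, and $\cW(B)$ is indexed by $\prod_\Gamma\cW_\Gamma$.
Here $\cW_\Gamma$ is the set of functions $K$ supported on classes of type $\Gamma$ with
\[
\sum_hn_h|K(h)|=d_\Gamma\bigl(m_\Gamma(s)-|\kappa_\Gamma|\bigr).
\]
Theorem \ref{thm:known}(iv), applied to the block labelled by the $\Gamma$-part of $(s,\kappa)$, gives $|\cP_\Gamma|=|\cW_\Gamma|$.

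The character $\hat z$ acts through bijections $\cP_\Gamma\to\cP_{z\Gamma}$ and $\cW_\Gamma\to\cW_{z\Gamma}$.
A power of $z$ that fixes $\Gamma$ acts trivially on $\cP_\Gamma$.
It also acts trivially on $\cW_\Gamma$, by Proposition \ref{prop:twist} and (L2); no transposition occurs, because $d_\Gamma\mid n_h$.
So both numbers of fixed points equal $\prod|\cP_\Gamma|$, where $\Gamma$ runs over representatives of the $\langle z\rangle$-orbits.

Since $\ell\nmid\gcd(n,q-\epsilon)$, we have $G=G_{\ell'}\times\cO_\ell(Z(G))$, where $G_{\ell'}$ consists of the elements with determinant of $\ell'$-order.
So $G$ and $G_{\ell'}$ have the same blocks, Brauer characters and weights, and Lemma \ref{lem:descent} applies to $X\unlhd G_{\ell'}$ and $\Lambda$.
Let $b$ be a block of $X$ and $\mathcal B$ the union of the blocks of $G$ covering it.
The $\Lambda$-sets $\IBr(\mathcal B)$ and $\cW(\mathcal B)$ have the same permutation character.
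As $\Lambda$ is cyclic, they are isomorphic.
Summing $|\Lambda_x|$ over orbit representatives $x$ gives $|G:G_b|\,|\IBr(b)|=|G:G_b|\,|\cW(b)|$.
\end{proof}

\section{Extending the weight characters of unipotent blocks}\label{s:ext}

\begin{prop}\label{prop:ext}
Let $(R,\varphi)$ be a weight in a unipotent block of $G$.
Then $\varphi^\circ$ extends to $\tilde N=N_{G\rtimes D}(R)$.
\end{prop}

\begin{proof}
Put $N=N_G(R)$.
By Corollary \ref{cor:unip}, $\varphi$ is $\tilde N$-invariant and $\tilde N/N\cong D$.
By (C2) we may assume that $\epsilon=1$ and that $\ell$ is odd.

Take $R$ as in \S\ref{ss:labels}.
By Corollary \ref{cor:unip}, $N=G_{n_0}\times N_+$ and $\varphi=\chi_0\times\varphi_+$, where $\chi_0$ is unipotent and $1\times\varphi_+$ is trivial on $C_G(R)$.
We extend the two factors separately.
For $\delta\in D$, the groups $R$ and $\delta(R)$ have the same fixed space and the same commutator space in $V$.
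So $\tilde N\le(G_{n_0}\times G_{n-n_0})\rtimes D$.
Extend $\chi_0$ to $G_{n_0}\rtimes D$ by Proposition \ref{prop:brauer}, and pull back to $\tilde N$.
This extends $\chi_0\times1$.

The other factor $1\times\varphi_+$ is an invariant character of the normal subgroup $N/C_G(R)$ of $\tilde N/C_{\tilde N}(R)\le\Aut(R)$.
If $g\delta\in\tilde N$ induces $\alpha$ on $R$, then $\chi_R\circ\alpha=\chi_R^{(u(\delta))}$.
This defines a homomorphism
\[
\tilde N/C_{\tilde N}(R)\longrightarrow\Gal(\mathbb Q(\chi_R)/\mathbb Q),
\]
whose kernel is $N/C_G(R)$ by Lemma \ref{lem:lang}.
The Galois group is cyclic, because $R$ is an $\ell$-group and $\ell$ is odd.
So $1\times\varphi_+$ extends to $\tilde N$ by (C1).
The product of the two extensions extends $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm:ibaw}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:ibaw}]
Put $S=X/Z(X)$ and $H=G/Z(G)$.
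Then $S\unlhd H$, and $|H:S|=|Z(X)|$ is prime to $\ell$.
If $n\ge3$, put $A=H\rtimes D$.
If $n=2$, we may assume $\epsilon=1$ because $\SU_2(q)\cong\SL_2(q)$, and we put $A=H\rtimes\langle F_p\rangle$.
In both cases $A/H$ is abelian and $A=\Aut(S)$ \cite[Thm.~2.5.1]{GLS98}.

Let $b$ be a unipotent block of $X$.
It contains the irreducible restriction of a unipotent character of $G$.
So $b$ is $G$-stable and is covered by a unipotent block $B=B(1,\kappa)$.
Unipotent characters are trivial on $Z(G)$, and $\cO_\ell(Z(G))$ is a direct factor of $G$ because $\ell\nmid\gcd(n,q-\epsilon)$.
We may therefore regard $b$ and $B$ as blocks of $S$ and $H$, with the same Brauer characters and weights.

Let $\Lambda=\Irr(H/S)$.
Every block of $H$ covering $b$ contains a Brauer character over a given member of $\IBr(b)$, so these blocks form the $\Lambda$-orbit of $B$.
This orbit is regular, since $\hat zB$ has semisimple label $z$.
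By Lemma \ref{lem:descent}, restriction gives $A$-equivariant bijections
\[
\IBr(B)\to\IBr(b),\qquad\cW(B)\to\cW(b),
\]
and $H=SN_H(Q)$ for every weight $(Q,\psi)$ of $b$.
By Theorem \ref{thm:known}(iv) these four sets have the same size.
By Proposition \ref{prop:brauer} and Corollary \ref{cor:unip}, $A$ acts trivially on them.
Thus there is a bijection $\IBr(b)\to\cW(b)$, and any such bijection is $A$-equivariant.
Fix one.

Let $\phi$ correspond to the class of $(Q,\psi)$.
They are the restrictions of a Brauer character and a weight of $B$.
Extend these by Propositions \ref{prop:brauer} and \ref{prop:ext}.
The extensions are trivial on $Z(G)$.
Moreover, if $R$ is the radical subgroup of $G$ with image $Q$, then $R=\cO_\ell(RZ(G))$, so $N_{G\rtimes D}(R)/Z(G)=N_{H\rtimes D}(Q)$.
We thus obtain extensions $\tilde\phi\in\IBr(A)$ of $\phi$ and $\tilde\psi\in\IBr(N_A(Q))$ of $\psi^\circ$ such that
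\[
\bl(\tilde\psi_{N_H(Q)})^H=B=\bl(\tilde\phi_H).
\]
By Lemma \ref{lem:blocks}, after multiplying $\tilde\phi$ by a linear Brauer character of $A/H$, we have $\bl(\tilde\psi_{N_J(Q)})^J=\bl(\tilde\phi_J)$ for all $S\le J\le A$.

Finally, inflate $b$ to the universal $\ell'$-covering group $\hat X$ of $S$.
Whether or not the Schur multiplier of $S$ is exceptional, $Z(\hat X)\le\ker\phi$, so $\bar X=S$ in Definition \ref{def:ibaw}.
Condition (1) holds because $C_A(S)=Z(A)=1$ and $A\cong\Aut(\hat X)=\Aut(\hat X)_\phi$.
Conditions (2) and (3) were proved above.
\end{proof}

\end{document}
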